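\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Pure telecom photons with near-unit fibre coupling from a chirped crystal and chromatic collection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We propose a pulsed type-II down-conversion source in which the poling and the pump are equally chirped and the collection foci move with wavelength. All results are analytical and hold in the paraxial, linear-dispersion model. We first bound the brightness of a crystal collected in a fixed Gaussian mode, for every pump and every poling pattern. We then give a design for a 3\,cm crystal that exceeds this bound, with an unfiltered spectral purity above 0.996 and a coupling efficiency above 99\%. It is brighter than the source of Bruno \textit{et al.}, which reached 0.91 and 90\%. With a flat-top pump, reducing both the impurity and the coupling loss to $\varepsilon$ costs only a factor of order $\ln^{3/2}(1/\varepsilon)$ in brightness, where fixed Gaussian collection costs at least a factor of order $\varepsilon^{-1/2}$. With two crystals the coupling loss is ten times smaller than the value recently calculated for a two-crystal source of the same brightness. The price is a larger photon bandwidth.
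\end{abstract}

\maketitle

\section{Introduction}

Multi-photon experiments need photon pairs that are spectrally pure, well coupled to single-mode fibres and produced at a useful rate. Bruno \textit{et al.}~\cite{Bruno} combined group-velocity matching~\cite{Grice} with weak focusing~\cite{Guerreiro} in a periodically poled potassium titanyl phosphate (KTP) crystal. Without filters they measured a purity of 0.91 and a coupling efficiency of 90\%.

Gaussian apodisation of the poling~\cite{Branczyk,Dixon} has since raised unfiltered interference visibilities above 98\%~\cite{Pickston}, and structured pumps give further control of the joint spectrum~\cite{Baghdasaryan,Montenegro}. What remains is the conflict between coupling and brightness~\cite{Bennink,Sevilla1}. Let $B$ be the pair rate relative to its single-crystal maximum for Gaussian beams. A coupling efficiency of 99\% then limits a conventional source to $B\approx0.02$. The best improvement we know of uses interference between two crystals. For periodic poling it gives, numerically, a coupling of 99\% at $B\approx0.4$, or a purity above 0.99 at $B=3$ with a coupling of 90\%~\cite{Sevilla2}.

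Here we relax this conflict within one crystal and one pass. In a chirped crystal, different frequencies are generated in different planes~\cite{Harris,Sanchez}. A chromatic lens focuses different frequencies in different planes, as in the flying focus of laser physics~\cite{SainteMarie,Froula}. We match the two effects so that diffraction no longer spoils the coupling, and we keep the joint spectrum separable by chirping the pump. To our knowledge this combination is new.

We first set out the model and derive the limit for fixed collection modes. We then describe the source, bound its purity and coupling efficiency, and evaluate its brightness. No experiment or simulation is reported: the performance figures for the new source follow from closed-form inequalities.

\section{Theoretical model for phase matching and photon coupling}

We use the approximations common in this problem~\cite{Bennink,Sevilla1,Sevilla2}: low gain, collinear paraxial beams, linear dispersion and lossless optics. We take wavenumbers $k_s=k_i=k_p/2=k$ and symmetric group-velocity matching, $k_p'-k_s'=k_i'-k_p'=\kappa$. Type-II KTP in the telecom band is close to both conditions.

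Longitudinal distances are measured in an arbitrary unit $\sigma$ and transverse distances in units of $\sqrt{\sigma/k}$. The signal and idler detunings, multiplied by $\kappa\sigma$, are $x$ and $y$. With transverse wavevectors $\vec q_s$ and $\vec q_i$, define
\begin{equation}
\fl \Omega=x+y,\quad \Delta=x-y,\quad \vec p=\vec q_s+\vec q_i,\quad \vec q=(\vec q_s-\vec q_i)/2,\quad Q=|\vec q|^2 .
\end{equation}
The phase mismatch is $\Delta+|\vec q_s|^2/2+|\vec q_i|^2/2-|\vec p|^2/4=\Delta+Q$, and the two-photon amplitude is
\begin{equation}\label{state}
\fl \Psi=\frac{1}{2\pi}\,\mathcal{A}(\Omega,\vec p)\,\Phi(\Delta+Q),\qquad
\Phi(\Delta)=\frac{1}{\sqrt{2\pi}}\int g(z)\,e^{i\Delta z}\,dz .
\end{equation}
Here $\mathcal A$ is the pump amplitude, of unit norm. The complex envelope $g$ of the poling satisfies $|g|\le1$. Its modulus is set by the duty cycle and its phase by the domain positions.

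The fibres collect normalised transverse modes $u$ and $v$, which may depend on frequency. Projecting the signal gives $\chi=\langle u|\Psi\rangle$, and projecting the idler as well gives the joint spectral amplitude $\psi=\langle v|\chi\rangle$. With norms that include $\int d\Omega\,d\Delta$, the brightness and the coupling (heralding) efficiency are
\begin{equation}
B=2\|\psi\|^2,\qquad H=\|\psi\|^2/\|\chi\|^2,\qquad \ell\equiv(1-H)/H .
\end{equation}
The brightness is proportional to the number of collected pairs per pump photon, with a constant independent of $\sigma$. The purity is $\mathcal P=\mathrm{Tr}\,\rho_s^2$, where $\rho_s$ is the reduced state of the normalised $\psi$. In all cases below, $H$ is the same for the two photons.

Consider first the usual arrangement, in which both photons are collected in one fixed Gaussian mode of Rayleigh range $a$. In the plane $z$ this mode is
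\begin{equation}\label{mode}
\fl u_z(r)=\frac{\sqrt{a/\pi}}{a+iz}\,e^{-r^2/[2(a+iz)]},\qquad |u_z|^2=\frac{e^{-r^2/w}}{\pi w},\qquad w=a+\frac{z^2}{a}.
\end{equation}
The radial Laguerre--Gauss modes are $u_zL_j(r^2/w)e^{-2ij\theta}$, with $\theta=\arctan(z/a)$. Expand an arbitrary pump, which may be correlated in space and frequency, in its own Laguerre--Gauss modes of the same Rayleigh range and focus. Call the first two radial coefficients $A_0(\Omega)$ and $A_1(\Omega)$.

Let $c_j$ be the transverse overlap of the pump with the signal in mode 0 and the idler in mode $j$. Orthogonality of the Laguerre polynomials and the identity $L_1(t/2)=[1+L_1(t)]/2$ give
\begin{equation}
c_0=\frac{\sqrt{a/2\pi}}{a-iz}\,A_0,\qquad c_1=\frac{\sqrt{a/2\pi}}{a-iz}\,\frac{A_0e^{2i\theta}+A_1}{2}.
\end{equation}
By Parseval's theorem in $\Delta$, the rate into mode $j$ is $2\int|g\,c_j|^2dz\,d\Omega$. Put $\Theta=\int|g|^2d\theta\le\pi$ and $\beta=\|A_1\|/\|A_0\|$. Then
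\begin{equation}\label{Bfixed}
B=\frac{\Theta}{\pi}\|A_0\|^2\le\frac{\Theta}{\pi(1+\beta^2)} .
\end{equation}
For a Gaussian pump of any waist and focus the coefficients form a geometric series, so $B=(1-\beta^2)\Theta/\pi$. The supremum $B=1$ is the maximum found in~\cite{Bennink}.

Let $\lambda\le\ell$ be the ratio of the rates into modes 1 and 0. Since $|g|\le1$, the quantity $|\int|g|^2e^{2i\theta}d\theta|$ is largest when $|g|=1$ on a single interval of length $\Theta$, where it equals $\sin\Theta$. With $S=\sin\Theta/\Theta$, the Cauchy--Schwarz inequality in $\Omega$ gives
\begin{equation}\label{lambda}
4\lambda\ge(\beta-S)^2+1-S^2=(1-\beta)^2+2\beta(1-S).
\end{equation}

Suppose $\lambda\le0.032$. Then $\Theta\le0.64$ and $\beta\ge1-2\sqrt\lambda\ge0.642$. In this range $1-S^2\ge0.945\,\Theta^2/3$ and $1-S\ge0.979\,\Theta^2/6$. The first form of (\ref{lambda}) gives $\Theta\le3.57\sqrt\lambda$. For a Gaussian pump, the second form and the inequality of arithmetic and geometric means give $(1-\beta)\Theta\le3.51\lambda/\sqrt\beta$. Hence, for $\ell\le0.032$ and \emph{any poling pattern of any length},
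\begin{eqnarray}
B\le\frac{1.14\sqrt\ell}{1+(1-2\sqrt\ell)^2}\qquad&\mbox{for any pump},\label{ceil1}\\
B\le2.3\,\lambda\le2.3\,\ell&\mbox{for a Gaussian pump}.\label{ceil2}
\end{eqnarray}
At $H=0.99$ these limits are 0.070 and 0.0233. At $H=0.999$ they are 0.0193 and 0.00231. Neither domain engineering nor pump shaping can exceed them while the two photons share a fixed Gaussian collection mode.

For the focal parameters quoted in~\cite{Bruno}, $\beta=0.666$ and $\Theta=0.418$. That source therefore has $B=0.074$, and even with ideal optics $H<0.965$.

\section{Proposed realisation}

The advanced-wave picture~\cite{Klyshko} shows the origin of the loss. For a wide pump, detecting the signal prepares the idler in the phase conjugate of the signal mode, taken in the plane where the pair was born. This matches the idler mode only if that plane lies midway between the two collection foci. We therefore make the birth plane depend on frequency, and let the midpoint of the foci follow it.

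For a chirp parameter $C>0$, define
\begin{equation}
\eta=(1+C^2)^{-1/2},\quad\gamma=C\eta,\quad T=2\eta\Omega,\quad Z=2\eta\Delta .
\end{equation}
The crystal has the envelope
\begin{equation}\label{grating}
g(z)=\exp[-(1+iC)z^2/4-iz/a],\qquad |z|\le L/2\sigma ,
\end{equation}
so that $\sigma$ is now the rms width of $|g|^2$. The pump is
\begin{equation}\label{pump}
\mathcal A=\sqrt{2\eta}\;h(T)\,e^{iCT^2/4}\,\tilde A(\vec p),
\end{equation}
where $h$ is real and even, $\tilde A$ is real and radial, and both have unit norm. The collection modes are
\begin{eqnarray}
u=\tilde u_0(\vec q_s)\exp\left\{2iC\eta^2\left[x+(|\vec q_s|^2-1/a)/2\right]^2\right\},\label{ux}\\
v=\tilde u_0(\vec q_i)\exp\left\{2iC\eta^2\left[y-(|\vec q_i|^2-1/a)/2\right]^2\right\},\label{vy}
\end{eqnarray}
with $\tilde u_0(\vec q)=\sqrt{a/\pi}\,e^{-a|\vec q|^2/2}$.

Each mode differs from the fibre mode only by a phase, so nothing is filtered. This phase consists of a spectral phase, a small fixed defocus and spherical aberration, and a defocus linear in frequency. The last term puts the foci at $\gamma(Z+T)$ and $\gamma(Z-T)$. Their midpoint $\gamma Z$ is, for large $C$, the plane in which the pair is phase matched.

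Our main example has a Gaussian pump beam of Rayleigh range $b$, with $C=15$, $a=2$, $b=33$ and $L=10\sigma$. Take the crystal length and wavelengths of~\cite{Bruno}, that is $L=3$\,cm and $772\to1544$\,nm, with $\kappa\approx0.16$\,ps/mm and a refractive index of 1.78. The design then has the following parameters:
\begin{itemize}
\item pump and collection waists of 117\,$\mu$m and 41\,$\mu$m;
\item a pump of about 12\,nm full width at half maximum (FWHM), stretched to about 1.1\,ps;
\item a grating wavenumber that changes by 0.83\,rad/mm$^2$;
\item photons of about 33\,nm FWHM;
\item focal shifts of $\pm0.30$\,mm/nm in the crystal, of opposite signs in the two arms.
\end{itemize}
This focal shift is that of a diffractive lens with a focal length of about 26\,cm.

\section{Characterisation of the spectral purity and coupling}

We first write the collected state exactly, then compare it with its limit at large chirp. From now on norms use the measure $dT\,dZ$. Let $\varphi(Z)=(2\pi)^{-1/4}e^{-Z^2/4}$ and $\tilde Q=Q-1/a$.

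If the envelope (\ref{grating}) is not truncated, the Gaussian integral in (\ref{state}) gives, up to a constant phase,
\begin{equation}
\Psi=\frac{(2\pi)^{1/4}}{2\pi}\,\tilde A(\vec p)\,h(T)\,\varphi(Z+2\eta\tilde Q)\,e^{2iC\eta^2(X_s^2+X_i^2)},
\end{equation}
where $X_s=x+\tilde Q/2$ and $X_i=y-\tilde Q/2$. We drop the factor $(2\pi)^{1/4}$, so that henceforth $B=2\sqrt{2\pi}\,\|\psi\|^2$.

Put $m=\vec q\cdot\vec p=(|\vec q_s|^2-|\vec q_i|^2)/2$ and $n=|\vec p|^2/4$. The square brackets in (\ref{ux}) and (\ref{vy}) equal $X_s+(m+n)/2$ and $X_i+(m-n)/2$. After the collection optics have removed the phases of these modes, the state is
\begin{equation}\label{exact}
\Psi'=\frac{1}{2\pi}\tilde A(\vec p)\,h(T)\,e^{-i\gamma(Tm+Zn)}\;\varphi(Z+2\eta\tilde Q)\,e^{-i\gamma\eta U},
\end{equation}
with $U=2\tilde Qn+m^2+n^2$. Both fibres now select $\tilde u_0$.

Let $\Psi^\circ$ be (\ref{exact}) with its last two factors replaced by $\varphi(Z)$, and let $\chi^\circ$ and $\psi^\circ$ be its projections. The phases in $\Psi^\circ$ describe free propagation. In position space,
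\begin{equation}\label{ref}
\chi^\circ=h(T)\,\varphi(Z)\,A_{\gamma Z}(r)\,u_{\gamma T}(r),
\end{equation}
where $A_z$ is the pump profile in the plane $z$. In this representation the idler fibre mode is also $u_{\gamma T}$. The diffraction mismatch has thus disappeared, and only the variation of the pump across the mode remains.

\subsection*{Error at finite chirp and finite length}

Assume $|\tilde A(\vec p)|\le A_*(b/2)e^{-bn}$. Let $J$ denote complex conjugation in wavevector space combined with $(T,Z)\to(-T,-Z)$. It leaves $\chi^\circ$ invariant and commutes with the projector on each radial mode. Since $J$ is antiunitary, a $J$-even and a $J$-odd vector have a purely imaginary scalar product, so their squared norms add. We show that the even and odd parts of $\chi-\chi^\circ$ obey
\begin{equation}\label{err}
\|\chi_+\|\le A_*(8\eta^2\mu^2+t),\qquad\|\chi_-\|\le A_*(\eta\mu+t).
\end{equation}
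Here $t^2$ is the probability that a standard normal variable exceeds $L/2\sigma$ in modulus, and
\begin{equation}\label{mu}
\mu^2=\frac1{a^2}+\frac2{ab}+\frac2{b^2}+\frac{48}{a^2b^2}+\frac{600}{ab^3}+\frac{1176}{b^4}.
\end{equation}

Fourier transform the last two factors of (\ref{exact}) in $Z$, with conjugate variable $\nu$. They become $\tilde\varphi(\nu)e^{i\eta\vartheta}$, where $\vartheta=2\nu\tilde Q-\gamma U$. The operation $J$ reverses the sign of $\vartheta$. The even and odd errors therefore carry the factors $\cos\eta\vartheta-1$ and $i\sin\eta\vartheta$, which are bounded by $\eta^2\vartheta^2/2$ and $\eta|\vartheta|$.

Write the projection on the signal mode as an integral over $\vec p$ at fixed $\vec q_i$, and apply Minkowski's inequality to this integral. Each error is then at most $A_*$ times an average over $n$, with density $be^{-bn}$, of the rms value of its factor. The rms is taken at fixed $\vec p$, with weight $|\tilde\varphi(\nu)\tilde u_0(\vec q_s)|^2$.

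Under this weight $2\nu$ is standard normal, and $\vec q_s=(G_1,G_2)/\sqrt{2a}$ with $G_1$ and $G_2$ independent and standard normal. Taking $\vec p$ along the first axis,
\begin{eqnarray}
\tilde Q=(G_1^2+G_2^2-2)/2a-\sqrt{2n/a}\,G_1+n,\\
U=n\left[(3G_1^2+G_2^2-2)/a-6\sqrt{2n/a}\,G_1+7n\right].
\end{eqnarray}
Writing $\E$ for the expectation, it follows that
\begin{equation}
\fl \E\vartheta^2\le\mu_n^2\equiv\E(\tilde Q^2+U^2)=(1/a+n)^2+n^2(24/a^2+100n/a+49n^2).
\end{equation}
Averaging over $\nu$ also gives $\E\vartheta^4\le3\E(\tilde Q^2+U^2)^2$. A polynomial $f$ of degree at most two in Gaussian variables satisfies $(\E f^4)^{1/2}\le9\E f^2$ \cite[Theorem 5.10]{Janson}. Therefore $(\E\vartheta^4)^{1/2}/2\le(9\sqrt3/2)\mu_n^2<8\mu_n^2$. The average of $\mu_n^2$ over $n$ is (\ref{mu}), and that of $\mu_n$ is at most $\mu$.

Finally, truncation changes $g$ by a relative amount $t$ in norm. By Parseval's theorem it changes $\Phi(\Delta+Q)$ by the same relative amount for every $Q$. The same Minkowski step bounds its contribution by $A_*t$, which proves (\ref{err}).

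\subsection*{Gaussian pump beam}

Take $A_z=\sqrt{2b/\pi}\,(b+iz)^{-1}e^{-r^2/(b+iz)}$, for which $A_*=\sqrt{2/\pi b}$, and put $w=a+\gamma^2T^2/a$. The Laplace transform of $L_j$ shows that the amplitude of (\ref{ref}) in idler mode $j$ is
\begin{equation}\label{cj}
h(T)\,\varphi(Z)\,\sqrt{\frac{2b}{\pi}}\;\frac{w^j}{(b+w+i\gamma Z)^{j+1}},
\end{equation}
up to a phase when $j\ge1$. We choose the nearly Gaussian pump spectrum
\begin{equation}
h(T)=\varphi(T)\,(b+w)/\sqrt M,\qquad M=\E(b+w)^2 ,
\end{equation}
where $T$ and $Z$ are now treated as independent standard normal variables. Since $\gamma\le1$,
\begin{equation}\label{moments}
\fl \E w\le a+\frac1a,\qquad \E w^2\le a^2+2+\frac3{a^2},\qquad \E w^4\le a^4+4a^2+18+\frac{60}{a^2}+\frac{105}{a^4}.
\end{equation}
Measure all amplitudes in units of $\sqrt{2b/\pi M}$. The bounds (\ref{err}) become
\begin{equation}
d_+=(8\eta^2\mu^2+t)\sqrt M/b,\qquad d_-=(\eta\mu+t)\sqrt M/b .
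\end{equation}

In these units $\psi^\circ=\varphi(T)\varphi(Z)/(1+iY)$, with $Y=\gamma Z/(b+w)$. Compare it with the $J$-even unit vector $\psi_0=\varphi(T)\varphi(Z)e^{-iY_0}$, where $Y_0=\gamma Z/(a+b)$. Because $T^2+Z^2=8\eta^2(x^2+y^2)$, this vector is a product of two identical Gaussian spectra with a relative delay. We have $|(1+iY)^{-1}-e^{-iY}|\le Y^2/2$ and $|Y-Y_0|\le|Z|T^2/[a(a+b)^2]$. Hence
\begin{equation}
\|\psi^\circ-\psi_0\|\le d_0\equiv\frac{\sqrt3\,(1/2+1/a)}{(a+b)^2}.
\end{equation}
Adding the even and odd errors gives
\begin{equation}\label{dist}
\fl \|\psi-\psi_0\|^2\le D^2\equiv(d_0+d_+)^2+d_-^2,\qquad\|\psi\|\ge1-d_0-d_+ .
\end{equation}

Each photon thus has fidelity at least $1-D^2$ with its Gaussian spectrum, and
\begin{equation}\label{purity}
\mathcal P\ge(1-D^2)^2\ge1-2D^2 .
\end{equation}
The same fidelity bounds the Hong--Ou--Mandel visibility between a signal and an idler from independent sources, once their delay is removed. Decompose both states into pure states and apply the triangle inequality to the sine of the angle between them. This gives $V=\mathrm{Tr}\,\rho_s\rho_i\ge1-4D^2$.

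For the coupling, the weight of mode $j$ in (\ref{cj}) is at most $\E[w/(b+w)]^{2j}$. Summing the geometric series and using $w\ge a$, the modes $j=N,2N,\dots$ together have squared norm at most
\begin{equation}
\Lambda_N^2\equiv\frac{\E w^{2N}}{(a+b)^{2N}-a^{2N}} .
\end{equation}
The uncoupled light consists of all modes $j\ge1$, which is the case $N=1$. Including the errors,
\begin{equation}\label{loss}
\ell\le\frac{(\Lambda_N+d_+)^2+d_-^2}{(1-d_0-d_+)^2}.
\end{equation}
For the example of section 3, these inequalities give $\mathcal P>0.996$, $V>0.992$ and $H>0.990$.

\section{Source brightness}

Restoring the unit of amplitude in (\ref{dist}), we obtain, again with $N=1$,
\begin{equation}\label{bright}
B\ge N^2\,\frac{8}{\sqrt{2\pi}}\,\frac bM\,(1-d_0-d_+)^2 .
\end{equation}
Table~\ref{tab} evaluates (\ref{purity}), (\ref{loss}) and (\ref{bright}) using the moments (\ref{moments}).

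\begin{table}[h]
\caption{\label{tab}Designs with $N$ crystals, a Gaussian pump beam and $L=10\sigma$, so that $t<0.00076$. The columns from $M$ to $\Lambda_N$ are upper bounds. The last three columns are lower bounds that hold simultaneously.}
\footnotesize
\begin{tabular}{cccc|cccccc|ccc}
\hline
$N$&$C$&$a$&$b$&$M$&$\mu^2$&$d_0$&$d_+$&$d_-$&$\Lambda_N$&$\mathcal P$&$H$&$B$\\
\hline
1&15&2&33&1261&0.3025&0.0015&0.0124&0.0402&0.0744&0.9963&0.9906&0.081\\
1&25&2.5&130&17663&0.1669&0.0001&0.0030&0.0175&0.0224&0.9993&0.9990&0.0233\\
2&15&2.5&12&222.4&0.4895&0.0075&0.0225&0.0588&0.0463&0.9912&0.9913&0.64\\
2&25&2.5&24&724&0.2311&0.0023&0.0042&0.0224&0.0139&0.9989&0.9991&0.41\\
\hline
\end{tabular}
\end{table}

The first design improves on the geometry of~\cite{Bruno} in purity, coupling and brightness at once. Both single-crystal designs exceed the limit (\ref{ceil1}), which allows any pump and any poling. They exceed the Gaussian-pump limit (\ref{ceil2}) by factors of more than three and ten, respectively.

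The gain grows as the loss decreases. Let $C$ and $L/\sigma$ tend to infinity, take $a=3^{1/4}$, and then let $b$ grow. Equations (\ref{loss}) and (\ref{bright}) give $B\ge[1.36-o(1)]\sqrt\ell$ with $\mathcal P\to1$, in place of $B\le2.3\,\ell$.

\subsection*{Two crystals}

The method can be combined with the idea of~\cite{Sevilla2}, which is to suppress higher-order modes by interference between two crystals. We use a different relay. After the first crystal, each photon passes through its collection optics, then a Fourier-transforming lens matched to $\tilde u_0$, then the inverse of its collection optics. The lens multiplies radial mode $j$ by $(-1)^j$.

The photons and the re-imaged pump then enter an identical crystal, with all delays and phases compensated. After the final collection optics, $\chi$ is replaced by twice its projection on even $j$. A projection cannot increase the errors, so (\ref{purity}), (\ref{loss}) and (\ref{bright}) hold with $N=2$.

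The last two rows of table~\ref{tab} give the result. Our unit of $B$ is the supremum of the reference rate used in~\cite{Sevilla2}, so the normalisation does not favour us. Against $H\approx0.99$ at $B\approx0.4$ in that work, we obtain either $B\ge0.64$ at $H>0.99$ or $H>0.999$ at $B\ge0.41$. The purity exceeds 0.99 in both cases.

Part of this gain is due to the relay, but the relay alone cannot reach the last row. For fixed Gaussian beams, $c_j/c_0=(c_1/c_0)^j$. The loss into mode 2 then gives $\ell\ge\lambda^2$ by Jensen's inequality. By (\ref{ceil2}), $B\le4\times2.3\sqrt\ell$, which is below 0.30 at $H=0.999$.

\subsection*{Flat-top pump beam}

With one crystal, the power law can be removed altogether. For every $0<\varepsilon\le0.01$ there is a design with
\begin{equation}\label{log}
\mathcal P\ge1-\varepsilon,\qquad H\ge1-\varepsilon,\qquad B\ge\frac{0.16}{[\ln(50/\varepsilon)]^{3/2}} .
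\end{equation}

To prove this, put $s=\ln(50/\varepsilon)$, $a=b=\sqrt{2s}$, $R=(1+\sqrt2)\sqrt{as}$ and $h=\varphi$. Before normalisation, let $A_z$ be the convolution of the indicator function of a disc of radius $R$ with $e^{-r^2/(a+iz)}/[\pi(a+iz)]$. This is a freely propagating pump, with $\|A_z\|^2\le\pi R^2$ and $A_*=R^2/a$.

The kernel has unit integral. Integrating its modulus gives $|A_z|\le\sqrt{1+z^2/a^2}$ everywhere, and
\begin{equation}
|A_z(r)-1|\le\sqrt2\,e^{-(R-r)^2/2a}\qquad\mbox{for }|z|\le a,\ r\le R .
\end{equation}
By (\ref{ref}), the squared distance between $\chi^\circ$ and the separable, perfectly coupled state $\varphi(T)\varphi(Z)u_{\gamma T}$ is $\E\int|A_{\gamma Z}-1|^2|u_{\gamma T}|^2d^2r$. We split it into three parts.
\begin{enumerate}
\item For $|T|,|Z|\le a$ and $r\le\sqrt{2as}$, we have $|A_{\gamma Z}-1|^2\le2e^{-s}$.
\item For $|T|,|Z|\le a$ and larger $r$, we have $|A_{\gamma Z}-1|^2\le6$. Since $w\le2a$, the mode has weight at most $e^{-s}$ in this region.
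\item Otherwise $|A_{\gamma Z}-1|^2\le4+2Z^2/a^2$. The events $|T|>a$ and $|Z|>a$ each have probability at most $e^{-s}$, and $\E[Z^2;|Z|>a]\le(0.8a+1)e^{-s}$. As $a>2$, this part contributes at most $10e^{-s}$.
\end{enumerate}
The squared distance is therefore at most $18e^{-s}$.

By (\ref{err}), we can make $\|\chi-\chi^\circ\|\le0.75e^{-s/2}$ with $C=O(s/\sqrt\varepsilon)$ and $L/\sigma=O(\sqrt s)$. The total distance is then at most $D=5e^{-s/2}=\sqrt{\varepsilon/2}$. It follows that $H\ge1-D^2$ and $\mathcal P\ge1-2D^2$. Normalising the pump gives $B\ge2\sqrt{2\pi}(1-D)^2/(\pi R^2)\ge0.16\,s^{-3/2}$, which proves (\ref{log}).

The ratio of (\ref{log}) to the limit (\ref{ceil1}) diverges as $\varepsilon\to0$. The constant is not optimised, however, and at the loss levels of table~\ref{tab} the Gaussian designs are brighter.

\section{Conclusion}

We have shown that the trade-off between brightness and fibre coupling in a bulk crystal depends on collecting all frequencies in the same mode. For a fixed Gaussian mode it obeys a power law, whatever the pump and the poling. With matched chirps and chromatic collection, one crystal exceeds this limit at a purity above 0.996 and a coupling above 99\%, and the cost of approaching unity in both is at most polylogarithmic.

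These are bounds within the model of section 2, and they do not include optical loss, poling errors or the small asymmetries of KTP. The photons are also much broader than those of~\cite{Bruno}, with a bandwidth that scales as $C/L$. Second-order dispersion will therefore matter in practice. For $k_p''\sim0.2$\,ps$^2$/m it adds a cubic spectral phase of order 0.1\,rad to our main example. The non-separable terms of such a phase, $x^2y$ and $xy^2$, can be cancelled by adding $(x+y)^3$ to the phase of the pump and $(x-y)^3$ to that of the phase-matching function, with suitable coefficients. We have not bounded the residual error of this correction, which is the next step towards an experiment.

\end{document}
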